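# Tight bend bounds when the vertex locations are chosen after the graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon proved that, for every fixed placement of $n$ labelled vertices in the plane, almost every planar graph needs $\Omega(n^2)$ bends. We reverse the quantifiers and allow the placement to depend on the graphs. For every $k\ge3$, almost every $k$-tuple of planar graphs needs $\Omega(n^{2-2/k})$ bends per graph on average under *every* common placement. Conversely, any $k$ planar graphs have a common placement with $O(n^{1-2/k})$ bends per edge. The constants are absolute, and we also determine the trade-off for unequal bend budgets. In particular, $\lceil\log_2 n\rceil$ paths force a quadratic number of bends at all placements at once. The underlying counting theorem also shows that 5-regular graphs have unbounded geometric thickness, which answers a question of Barát, Matoušek and Wood.

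## 1. Introduction

All graphs are simple. A *placement* is an injective map $p:[n]\to\mathbb R^2$. For a planar graph $G$ with vertex set contained in $[n]$, let $\beta(G,p)$ be the least total number of bends in a crossing-free polyline drawing of $G$ with each vertex $x$ at $p(x)$. When several graphs are drawn at one placement, edges of different graphs may cross freely.

### Previous results

**Fixed placements.** Pach and Wenger [17] showed that $O(n)$ bends per edge suffice at every placement, and that $\Omega(n^2)$ bends in total can be necessary for points in convex position. The constant in the upper bound was later improved; see [5, 19]. Gordon [10] extended the lower bound to arbitrary placements: for every fixed $p$, a uniformly random labelled planar graph $G$ has $\beta(G,p)=\Omega(n^2)$ with probability at least $1-2^{-n}$. He did so by showing that at most $2^{O(n)}(1+\beta/n)^n$ graphs can be drawn at $p$ with $\beta$ bends. Francke and Tóth [7] proved related counting results.

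**Placements that depend on the graphs.** Two planar graphs always have a common placement with $O(1)$ bends per edge (Erten and Kobourov [6]). For $k\ge3$ planar graphs, the known upper bounds on bends per edge are as follows.

- Durocher and Mondal [5] obtained $O(2^{k/2}n^{1-1/\gamma})$ with $\gamma=2^{\lceil (k-2)/2\rceil}$. This is $O(\sqrt n)$ for $k=3,4$.
- Mondal [16] obtained $O(n^{1-1/\gamma})$ with $\gamma=2^{\lceil k/2\rceil}$, for $k=o(\log\log n)$.
- For $k$ *random* planar graphs, Gordon [9] obtained $O(n^{1-1/k})$, and showed that this is optimal if the points must be in convex position.

For unrestricted placements, I know of no previous lower bound that grows with $n$ when $k=3$ or $4$. A union bound over the $n^{(4+o(1))n}$ order types, as in [1], can at best turn Gordon's count into the exponent $1-4/k$.

### New results

**Theorem 1.** There is an absolute constant $c>0$ with the following property. Let $n\ge2$, $k\ge1$ and $\alpha\ge1$. Let $\mathcal F$ be a family of at least $n!/\alpha^n$ planar graphs on $[n]$, and choose $G_1,\dots,G_k\in\mathcal F$ independently and uniformly. With probability at least $1-2^{-kn}$, **every** placement $p$ satisfies
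$$\prod_{i=1}^k\Bigl(1+\frac{\beta(G_i,p)}n\Bigr)\ \ge\ \Bigl(\frac c\alpha\Bigr)^k n^{k-2}.$$

One may take $\alpha=2$ for Hamiltonian paths, for trees, or for all planar graphs.

Theorem 1 contains Gordon's theorem. To see this, fix $p$, take $k=\lceil\log_2n\rceil$, and let $q$ be the fraction of $G\in\mathcal F$ with $1+\beta(G,p)/n<cn/(4\alpha)$. Since $4^k\ge n^2$, Theorem 1 gives $q^k\le2^{-kn}$, so $q\le2^{-n}$.

The product bound is sharp, and the matching upper bound holds for all tuples.

**Theorem 2.** Let $G_1,\dots,G_k$ be planar graphs on $[n]$, and let $b_1,\dots,b_k\in[1,n]$ satisfy $\prod_i b_i\ge n^{k-2}$. There is a placement at which each $G_i$ can be drawn with at most $512\,b_i$ bends per edge.

**Corollary 3.** The following hold for large $n$, with absolute implied constants.

1. For every $k\ge3$, the worst-case number of bends per edge needed to draw $k$ planar graphs on $[n]$ at a common placement is $\Theta(n^{1-2/k})$. For almost every $k$-tuple, $\min_p\frac1k\sum_i\beta(G_i,p)=\Theta(n^{2-2/k})$.
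2. There are $\lceil\log_2n\rceil$ paths on $[n]$ that need $\Omega(n^2)$ bends on average at every placement. Any family of planar graphs with this property has $\Omega(\log n)$ members.

*Proof.* By the AM–GM inequality, Theorem 1 gives
$$\frac1k\sum_i\beta(G_i,p)\ge \frac c\alpha\, n^{2-2/k}-n .$$
For the upper bounds, apply Theorem 2 with $b_i=n^{1-2/k}$ and recall that a planar graph has fewer than $3n$ edges. For part 2, note that $n^{-2/k}=\Omega(1)$ exactly when $k=\Omega(\log n)$. ∎

For example, the answer for three graphs is $\Theta(n^{1/3})$ bends per edge.

Theorem 1 follows from a counting theorem, which says that the freedom to choose the placement is worth only a factor $n^{2n}$. This is roughly the square root of the number of order types. The *rank* of a graph is its number of vertices minus its number of components.

**Theorem 4.** There is an absolute constant $C\ge1$ with the following property. Fix sets $V_1,\dots,V_k\subseteq[n]$ of sizes $n_i$, reals $b_i\ge1$, and integers $0\le r_i\le n_i$. Consider the tuples $(G_1,\dots,G_k)$ such that $G_i$ is a planar graph on $V_i$ of rank at most $r_i$, and some placement $p$ satisfies $n_i+\beta(G_i,p)\le b_in_i$ for all $i$. Their number is at most
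$$n^{2n}\prod_{i=1}^k C^{n_i}b_i^{r_i}.$$

The *geometric thickness* of a graph is the least number of crossing-free layers into which some straight-line drawing of it can be divided. It is at most 2 for graphs of maximum degree 4 (Duncan, Eppstein and Kobourov [4]). Barát, Matoušek and Wood [1] found $\Delta$-regular graphs of geometric thickness $\Omega(\sqrt\Delta\,n^{1/2-4/\Delta-\epsilon})$ for $\Delta\ge9$. They left open whether it is bounded for degrees 5 to 8. We settle these cases.

**Theorem 5.** There is an absolute constant $c'>0$ such that, for every fixed $\Delta\ge5$ and all large $n$ with $\Delta n$ even, all but a $2^{-\Delta n}$ fraction of the $\Delta$-regular graphs on $[n]$ have geometric thickness at least $c'\sqrt\Delta\,n^{1/2-2/\Delta}$.

The main new step is Proposition 6, which counts the ways of locating $n$ points in several triangulations when both the points and the triangulations may move. Section 4 reduces Theorem 4 to it. The use there of separators and of a tour around a spanning tree follows Gordon [10], but no result of [10] is assumed. We do not optimize constants.

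## 2. Tools

We use four published results.

- **(T1)** There are at most $12^m$ rooted connected planar maps with $m$ edges (Tutte [20]).
- **(T2)** Every $N$-vertex planar graph with nonnegative vertex weights of total $w$ has a set of at most $\sqrt{8N}$ vertices whose deletion leaves components of weight at most $2w/3$ (Lipton and Tarjan [14]).
- **(T3)** For $m\ge d\ge2$, any $m$ real polynomials of degree at most $D$ in $d$ variables have at most $(50Dm/d)^d$ sign patterns in $\{-,0,+\}^m$ (Pollack and Roy [18]; see [1, Lemma 1]).
- **(T4)** Every planar graph has a two-page book embedding after each edge is subdivided at most once (Kaufmann and Wiese [12]; see also [3]).

A *triangulation* is a straight-line plane graph whose outer boundary and bounded faces are all triangles. By its *faces* we always mean the open bounded faces. They are the vertices of its *dual graph*, in which two faces are adjacent if they share an edge. A triangulation with $t$ interior vertices has $2t+1$ faces and $3t+3$ edges. Every straight-line plane graph whose outer boundary is a triangle can be completed to a triangulation by adding edges.

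An *abstract triangulation* is the simplicial complex underlying a triangulation. A *realization* of it is a triangulation together with an isomorphism to that complex. By (T1), for $m\ge1$ there are $2^{O(m)}$ isomorphism types of abstract triangulations with at most $m$ interior vertices and a marked set of edges. We fix a representative of each type.

All constants in $O(\cdot)$ below are absolute.

## 3. Counting point locations

Fix abstract triangulations $T_1,\dots,T_\ell$ and sets $U_1,\dots,U_\ell\subseteq[n]$. An *outcome* is a tuple $\varphi$ of maps $\varphi_i:U_i\to\{\text{faces of }T_i\}$ with the following property: there are realizations of the $T_i$ and a map $p:[n]\to\mathbb R^2$ such that $p(x)$ lies in the face $\varphi_i(x)$ whenever $x\in U_i$.

Let $s=\sum_i|U_i|$, and let $t$ be the total number of interior vertices of the $T_i$.

**Proposition 6.** The number of outcomes is at most $n^{2n}2^{O(s+t)}$.

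When $t$ is large, we simplify the triangulations as in Kirkpatrick's point-location hierarchy [13]. When $t$ is small, we describe each point as the intersection of two lines and recover most of the outcome from a sample. This second step uses the ideas of $\varepsilon$-nets [11] and sample compression [15].

*Proof.* Put $\varepsilon=10^{-6}$, $K=2^{408/\varepsilon}$ and $\nu=|\bigcup_iU_i|$. We prove by induction on $s+t$ that, for every $M\ge\max(1,9t)$, the number of outcomes is at most
$$K^{s+t}M^{2\nu}.\tag{1}$$
This suffices. If $t=0$ there is just one outcome. Otherwise take $M=9t$ and use $M^{2\nu}\le M^{2n}\le n^{2n}e^{2M}$.

A triangulation with no interior vertex has one face. Discarding it together with its set $U_i$ leaves the number of outcomes unchanged and does not increase (1). If nothing remains, (1) is clear. We may therefore assume that $t\ge1$ and that every $T_i$ has an interior vertex. The total number of faces is then at most $3t$.

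**Case 1: $t\ge\varepsilon s$.**

Take an outcome, with realizations and a map $p$ that witness it. Since faces are open, we may perturb $p$ so that no $p(x)$ lies on a line through two vertices of one triangulation.

If $T_i$ has $t_i$ interior vertices, their degrees sum to at most $6t_i$. So at least $t_i/2$ of them have degree at most 11, and among these there is an independent set of size at least $t_i/24$. Delete this set and triangulate each resulting polygonal hole by diagonals, obtaining $T_i'$. The points $p(x)$ define an outcome $\varphi'$ for the $T_i'$ and the same sets $U_i$.

For each interior vertex, record whether it was deleted and, if so, which diagonals were drawn in its hole. A polygon with at most 11 vertices has at most 4862 triangulations, so there are at most $4863^t\le2^{13t}$ records.

The record determines the abstract triangulations $T_i'$. For each face of $T'_i$, it also determines a list of at most 11 faces of $T_i$ that the face can meet. Hence the record and $\varphi'$ leave at most $11^s\le2^{4t/\varepsilon}$ possibilities for $\varphi$. By induction, the number of outcomes is at most
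$$2^{17t/\varepsilon}K^{s+t-t/24}M^{2\nu}=K^{s+t}M^{2\nu}.$$

**Case 2: $t<\varepsilon s$.** In particular, $s>10^6$.

An *incidence* is a pair $(x,i)$ with $x\in U_i$; there are $s$ of them. A *side* is a triple $(i,F,j)$, where $F$ is a face of $T_i$ and $j\in\{1,2,3\}$. There are at most $9t\le M$ sides.

A *model* $\theta$ assigns an affine function on $\mathbb R^2$ to every side. Thus $\theta\in\mathbb R^d$ with $d\le27t$. Let $R_{i,F}(\theta)$ be the set on which the three functions belonging to $(i,F)$ are all nonnegative. Call $\theta$ *proper* if, for each $i$, the sets $R_{i,F}(\theta)$ are pairwise disjoint. For an ordered pair $a$ of sides, let $q_a(\theta)$ be the common zero of their two functions if the linear parts are independent. Otherwise $q_a(\theta)$ is undefined.

Fix an outcome $\varphi$. We describe how to encode it.

*Step 1: two sides for each point.* Take realizations and a map $p$ that witness $\varphi$. Inside each face, choose a closed triangle containing all the points assigned to that face. These triangles define a proper model $\theta^*$. For $x\in\bigcup_iU_i$, the set
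$$\bigcap_{i:\,x\in U_i}R_{i,\varphi_i(x)}(\theta^*)$$
is a nonempty bounded polyhedron. It therefore has a vertex, at which two defining inequalities with independent linear parts are tight. So this set contains $q_{a(x)}(\theta^*)$ for some pair $a(x)$ of sides of the form $(i,\varphi_i(x),j)$. Fix such a pair. The one or two incidences $(x,i)$ that supply its sides are the *anchors* of $x$.

*Step 2: few error sets.* A model $\theta$ is *correct* on $(x,i)$ if $q_{a(x)}(\theta)$ is defined and lies in $R_{i,\varphi_i(x)}(\theta)$. Let $E(\theta)$ be the set of incidences on which $\theta$ is not correct. Then $E(\theta^*)=\emptyset$.

By Cramer's rule, correctness on one incidence is determined by the signs of four polynomials in $\theta$ of degree at most 3, namely one $2\times2$ determinant and three $3\times3$ determinants. By (T3), the number of distinct sets $E(\theta)$ is at most
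$$\Bigl(\frac{600s}{d}\Bigr)^d\le\Bigl(\frac{600}{27\varepsilon}\Bigr)^{27\varepsilon s}\le e^{s/200}.$$
The first inequality holds because its left side increases with $d$ for $d\le27\varepsilon s$.

Choose $\lfloor s/12\rfloor\ge s/13$ incidences independently and uniformly. They miss a given set of size at least $s/12$ with probability at most $e^{-s/156}$. By the union bound, there is a set $S$ of at most $s/12$ incidences such that, for every model $\theta$,
$$E(\theta)\cap S=\emptyset\quad\Longrightarrow\quad|E(\theta)|<s/12.\tag{2}$$

*Step 3: a model known to the decoder.* The *sample data* consist of $S$ and the values $\varphi_i(x)$ and $a(x)$ for $(x,i)\in S$. Whether a model is correct on all of $S$ depends only on the sample data. Fix in advance, for each possible value of the sample data, one proper model that is correct on all of $S$, whenever there is one.

For our data there is one, namely $\theta^*$. Let $\hat\theta$ be the model fixed in advance. By (2), $|E(\hat\theta)|<s/12$.

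Let $X$ be the set of points $x$ that occur in an incidence of $S\cup E(\hat\theta)$. Let $J$ consist of $S\cup E(\hat\theta)$ and the anchors of all points of $X$. Then $|J|\le3\cdot s/6=s/2$, and the points occurring in $J$ are exactly those of $X$.

*Step 4: the code.* Record the following.

1. The sets $S\subseteq J$. There are at most $3^s$ choices, and they determine $X$.
2. The restriction of $\varphi$ to $J$. This is an outcome for the same $T_i$ and the sets $\{x:(x,i)\in J\}$, whose union is $X$. By induction there are at most $K^{s/2+t}M^{2|X|}$ choices.
3. The pairs $a(x)$ for $x\in X$. Suppose that $x$ occurs in $d_x$ incidences of $J$. Its anchors are among them, so given item 2 there are at most $(3d_x)^2\le9^{d_x}$ choices for $a(x)$. Altogether there are at most $9^{|J|}\le3^s$ choices.
4. The pairs $a(x)$ for the remaining points. There are at most $M^{2(\nu-|X|)}$ choices.

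Items 1–3 determine the sample data, and hence $\hat\theta$. If $(x,i)\notin J$, then $\hat\theta$ is correct on $(x,i)$. Since $\hat\theta$ is proper, $\varphi_i(x)$ is then the unique face $F$ with $q_{a(x)}(\hat\theta)\in R_{i,F}(\hat\theta)$. Thus the code determines $\varphi$.

The number of codes is at most $9^sK^{s/2+t}M^{2\nu}$. This is at most (1), because $K\ge81$. ∎

## 4. Proof of Theorem 4

### 4.1 Routable maps

The first lemma is a standard recursive use of separators; compare Frederickson [8].

**Lemma 7.** Let $H$ be a planar graph with at most $N$ vertices and nonnegative vertex weights of total at most $w$, and let $\lambda>0$. There is a set $Z$ of at most $16\sqrt{Nw/\lambda}$ vertices such that every component of $H-Z$ has weight at most $\lambda$.

*Proof.* Apply (T2) repeatedly to components of weight greater than $\lambda$. A component that is split has *level* $j\ge0$ if its weight lies in $\bigl((3/2)^j\lambda,(3/2)^{j+1}\lambda\bigr]$. Each split multiplies the weight by at most $2/3$, so components of equal level are disjoint. There are thus at most $(2/3)^jw/\lambda$ components of level $j$, with at most $N$ vertices in total. By Cauchy–Schwarz,
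$$|Z|\le\sqrt{8Nw/\lambda}\,\sum_{j\ge0}(2/3)^{j/2}\le16\sqrt{Nw/\lambda}.\qquad∎$$

Let $V\subseteq[n]$ and $p:[n]\to\mathbb R^2$. A partial map $\pi$ from $V$ to $V$ is *$N$-routable at $p$* if there is a triangulation $D$ with at most $N$ faces such that:

- each $p(x)$ with $x\in V$ lies in a face of $D$ and on no line through two vertices of $D$;
- for each $x\in\operatorname{dom}\pi$ there is a walk $W_x$ in the dual graph from the face containing $p(x)$ to the face containing $p(\pi(x))$, and every face lies on at most six of these walks.

**Proposition 8.** Fix nonempty sets $V_1,\dots,V_k\subseteq[n]$ of sizes $n_i$, and numbers $N_i\ge n_i$ and $r_i\ge0$. Consider the tuples $(\pi_1,\dots,\pi_k)$ such that $\pi_i$ is a partial map on $V_i$ with $|\operatorname{dom}\pi_i|\le r_i$, and there is one $p$ at which every $\pi_i$ is $N_i$-routable. Their number is at most
$$n^{2n}\prod_i2^{O(n_i)}(N_i/n_i)^{r_i}.$$

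*Proof.* We first treat one map of such a tuple. Drop the index $i$, write $m=|V|$, and fix $D$ and the walks $W_x$.

Put $A_0=\operatorname{dom}\pi$. As long as $A_j\ne\emptyset$, define
$$m_j=|A_j|,\qquad B_j=\pi(A_j),\qquad \lambda_j=2^{16}N/m_j.$$
Weight each face of $D$ by the number of $y\in B_j$ with $p(y)$ in that face. Lemma 7, applied to the dual graph, gives a set $Z_j$ of at most $m_j/16$ faces whose deletion leaves components of weight at most $\lambda_j$. Let
$$A_{j+1}=\{x\in A_j: W_x\text{ meets }Z_j\}.$$
Then $m_{j+1}=|A_{j+1}|\le6|Z_j|\le m_j/2$. Hence $m_j\le m2^{-j}$, and the process terminates.

Let $\Gamma_j$ be the plane graph formed by the outer triangle of $D$ and the boundaries of the faces in $Z_j$. Complete it to a triangulation $T_j$, and mark the edges of $\Gamma_j$. The triangulation $T_j$ has at most $3|Z_j|\le m_j$ interior vertices. For $x\in A_j\cup B_j$, let $\varphi_j(x)$ be the face of $T_j$ containing $p(x)$. This face exists because all vertices of $T_j$ are vertices of $D$.

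The *skeleton* of $\pi$ is the sequence of the sets $A_j,B_j$ and the marked abstract triangulations $T_j$, each identified with its fixed representative. We have $A_{j+1}\subseteq A_j$, $B_{j+1}\subseteq B_j$ and $|B_j|\le m_j\le m2^{-j}$. So stage $j$ offers $2^{O(m2^{-j})}$ choices, and there are $2^{O(m)}$ skeletons.

*Claim.* The skeleton and the maps $\varphi_j$ leave at most $2^{O(m)}(N/m)^r$ possibilities for $\pi$.

To prove the claim, note that these data determine which points of $A_j\cup B_j$ lie in the same component of $\mathbb R^2\setminus\Gamma_j$. Two points do so exactly when their faces in $T_j$ are joined by a dual walk that crosses no marked edge.

Let $x\in A_j\setminus A_{j+1}$. The walk $W_x$ avoids $Z_j$, so it crosses no edge of $\Gamma_j$. Hence $p(\pi(x))$ lies in the same component of $\mathbb R^2\setminus\Gamma_j$ as $p(x)$. The faces of $D$ in this component form one component of the dual graph of $D$ with $Z_j$ deleted. They therefore contain at most $\lambda_j$ points of $B_j$, and so there are at most $\lambda_j$ candidates for $\pi(x)$.

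The number of possibilities for $\pi$ is thus at most
$$\prod_j\lambda_j^{m_j-m_{j+1}}\le\Bigl(\frac{2^{16}N}{m}\Bigr)^{m_0}\prod_j\Bigl(\frac m{m_j}\Bigr)^{m_j}\le2^{16m}\Bigl(\frac Nm\Bigr)^re^{4m}.$$
The last step uses $m_j\ln(m/m_j)\le\sqrt{mm_j}\le m2^{-j/2}$. This proves the claim.

Now fix the skeletons of all $k$ maps, in $\prod_i2^{O(n_i)}$ ways. Because $p$ is common to the $k$ maps, all their location maps $\varphi_j$ together form a single outcome in the sense of Section 3. For this outcome, each $\pi_i$ contributes at most $\sum_j3m_j\le6n_i$ to $s+t$. By Proposition 6 there are at most $n^{2n}\prod_i2^{O(n_i)}$ outcomes. Applying the claim to each $i$ finishes the proof. ∎

### 4.2 From drawings to routable maps

**Lemma 9.** For each $\ell\ge1$ there is a family $\mathcal G_\ell$ of $2^{O(\ell)}$ graphs on $[\ell]$ such that the following holds. Let $G$ be a graph on $V$ with a crossing-free drawing at $p$ that has $\beta$ bends. Let $p'$ be sufficiently close to $p$, with its values outside a certain finite union of lines. Then the vertices of each component $Q$ of $G$ can be numbered $x_1,\dots,x_\ell$, where $\ell=|V(Q)|$, so that:

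1. the numbering turns $Q$ into a member of $\mathcal G_\ell$;
2. the partial map $\pi$ given in every component by $x_j\mapsto x_{j+1}$ for $j<\ell$ is $(2(|V|+\beta)+1)$-routable at $p'$.

*Proof.* Regard the bends as vertices, enclose the drawing in a large triangle, and complete it to a triangulation $D$. It has $2(|V|+\beta)+1$ faces. The excluded lines are those through two vertices of $D$.

A *corner* is a pair consisting of a vertex of $D$ and an incident face. If $p'$ is close enough to $p$, then each $p'(x)$ with $x\in V$ lies in a face incident with $p(x)$. This selects a corner $\kappa(x)$ at $p(x)$.

Components with one vertex need no attention. For any other component $Q$, choose a spanning tree $\tau$ of its drawing, with the bends still counted as vertices. Walk clockwise around the boundary of a thin neighbourhood of $\tau$. This tour passes exactly once through each corner at a vertex of $\tau$. Consecutive corners belong to the same face or to adjacent faces of $D$. Starting anywhere, number the vertices $x$ of $Q$ in the order in which the tour meets the corners $\kappa(x)$.

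The part of the tour from $\kappa(x_j)$ to $\kappa(x_{j+1})$ gives the walk $W_{x_j}$. Different components use different corners. Each corner is used by at most two walks, and each face has three corners. This proves assertion 2.

Let $\mathcal G_\ell$ consist of all numbered graphs on $\ell$ vertices that can arise in this way. It remains to bound its size for $\ell\ge2$. Attach a short pendant edge, called a *flag*, to each vertex $x$ of $Q$ inside the corner $\kappa(x)$. The edges of $Q$ that lie entirely in $\tau$ form a spanning tree $\tau_0$ of $Q$, and $\tau$ consists of the drawing of $\tau_0$ with some pendant paths attached. Removing those paths does not change the cyclic order of the flags around the tree.

Consider the planar map formed by $Q$ and the flags, with bends no longer counted as vertices. Root it at the flag of $x_1$, and label each edge as a flag, an edge of $\tau_0$, or another edge of $Q$. This labelled rooted map determines the numbered graph, since the numbering is read off by walking around $\tau_0$. The map has at most $4\ell$ edges, so (T1) gives
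$$|\mathcal G_\ell|\le\sum_{m\le4\ell}36^m=2^{O(\ell)}.\qquad∎$$

*Proof of Theorem 4.* We may ignore empty sets $V_i$. Take a tuple counted by the theorem, with a placement $p$ and suitable drawings. Choose one $p'$ that meets the requirements of Lemma 9 for all $k$ drawings.

We obtain partial maps $\pi_i$ that are $3b_in_i$-routable at $p'$. The size of $\operatorname{dom}\pi_i$ is the rank of $G_i$. By Proposition 8, the number of possible tuples $(\pi_i)$ is at most $n^{2n}\prod_i2^{O(n_i)}(3b_i)^{r_i}$.

The map $\pi_i$ determines the vertex sets of the components of $G_i$ and their numberings. By assertion 1 of Lemma 9, it leaves $2^{O(n_i)}$ possibilities for $G_i$. ∎

## 5. The lower bounds

*Proof of Theorem 1.* Put $c=1/(16eC)$ and $R=(c/\alpha)^kn^{k-2}$. Call a tuple *bad* if some placement $p$ makes the product in the theorem smaller than $R$.

For a bad tuple, round each factor $1+\beta(G_i,p)/n$ up to a power of two, $b_i=2^{a_i}$. Then $\prod_ib_i\le2^kR\le(2n)^k$, so $\sum_ia_i\le kn$. The number of possible vectors $(a_i)$ is therefore at most $\binom{kn+k}{k}\le4^{kn}$.

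By Theorem 4 with $V_i=[n]$ and $r_i=n$, the number of bad tuples is at most
$$4^{kn}n^{2n}C^{kn}(2^kR)^n=(8Ccn/\alpha)^{kn}.$$
The total number of tuples is $|\mathcal F|^k\ge(n/(e\alpha))^{kn}$. The ratio is at most $(8eCc)^{kn}=2^{-kn}$. ∎

*Proof of Theorem 5.* Put $c'=1/(2\sqrt3\,eC)$ and $k=\lfloor c'\sqrt\Delta\,n^{1/2-2/\Delta}\rfloor$. Since $\Delta\ge5$, we have $k\ge\Delta$ for large $n$.

Suppose that a $\Delta$-regular graph has a straight-line drawing with $k$ crossing-free layers, some of which may be empty. Let $V_i$ be the set of vertices incident with an edge of layer $i$. Then $\sum_i|V_i|\le\Delta n$, so the number of choices for $(V_1,\dots,V_k)$ is at most
$$\sum_{j\le\Delta n}\binom{kn}j\le(ek/\Delta)^{\Delta n}.$$
By Theorem 4 with $b_i=1$ and $r_i=|V_i|$, there are at most $n^{2n}(eCk/\Delta)^{\Delta n}$ such graphs.

For large $n$ with $\Delta n$ even, there are at least $(n/(3\Delta))^{\Delta n/2}$ labelled $\Delta$-regular graphs [1, Lemma 2]. The ratio is at most $(\sqrt3\,eCc')^{\Delta n}=2^{-\Delta n}$. ∎

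## 6. The upper bound

We share the graphs between the two coordinates, as in [2, 5]. The improvement comes from refining each coordinate order one graph at a time, and from letting one graph use part of both coordinates.

Let $\sigma$ be a linear order of $V(G)$. An *$a$-layout of $(G,\sigma)$* consists of:

- a subdivision $G'$ of $G$ in which each edge becomes a path of at most $a$ edges;
- a linear order of $V(G')$ that extends $\sigma$;
- a division of $E(G')$ into top and bottom edges, such that no two edges $uv$ and $u'v'$ of the same kind satisfy $u<u'<v<v'$.

By (T4), every planar graph has a 2-layout for some order.

**The standard drawing.** Suppose the vertices of $G'$ are placed at points whose $x$-coordinates increase strictly in the layout order. Choose a horizontal strip that contains these points in its interior, and choose small pairwise disjoint intervals around their $x$-coordinates.

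For each top edge at a vertex $v$, choose a separate *port* on the upper boundary of the strip, within the interval of $v$, and join it to $v$ by a segment. Order the ports of $v$ from left to right as follows: first the edges to earlier vertices, nearest first; then the edges to later vertices, farthest first.

The intervals spanned by the two ports of each top edge are now pairwise nested or disjoint, and they have distinct endpoints. So we can join the two ports of each edge above the strip, without crossings, by two segments of slopes $+1$ and $-1$. Treat the bottom edges symmetrically.

Each edge of $G'$ is drawn with four segments. Subdivision vertices can be placed freely, and affine changes of coordinates preserve bends. This proves the next lemma.

**Lemma 10.** Suppose that $(G,\sigma)$ has an $a$-layout, and that some linear functional increases strictly along the points $p(v)$ taken in the order $\sigma$. Then $G$ can be drawn at $p$ with fewer than $4a$ bends per edge. ∎

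The following lemma is a local version of a rerouting idea from [9].

**Lemma 11.** Divide $\sigma$ into intervals, and colour the vertices with colours $1,\dots,g$. Obtain $\sigma'$ by sorting each interval by colour, keeping the order of vertices of equal colour. If $(G,\sigma)$ has an $a$-layout, then $(G,\sigma')$ has a $4ga$-layout.

*Proof.* Extend the intervals to a division of the order on $V(G')$ into intervals, and give the subdivision vertices colour 1. Place the $j$-th vertex of $G'$ at $(j,z)$, where $z$ is its colour. Take the standard drawing with the strip $0\le y\le g+1$, keeping each port within horizontal distance $1/4$ of its vertex.

We now draw a new spine. For an interval that occupies positions $j_1,\dots,j_2$, take the horizontal segments from $(j_1-\frac13,z)$ to $(j_2+\frac13,z)$ for $z=1,\dots,g$. Join the right end of each to the left end of the next. This gives a zigzag of $2g-1$ segments. Join the end of each zigzag to the start of the next by a segment, and add outward horizontal rays at the two extreme ends.

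The result is a simple curve that divides the plane into two sides. It passes through all vertices of $G'$, and it meets the vertices of $G$ in the order $\sigma'$.

An edge of $G'$ can meet the spine only along its two segments inside the strip. Each of these meets the spine only in one zigzag. It is steeper than every segment of that zigzag, so it meets each of them at most once. Hence the edge meets the spine in at most $4g-2$ points, including its ends.

Subdivide the edges at these points, and call each resulting edge top or bottom according to the side of the spine on which it lies. By the Jordan curve theorem, two edges on the same side cannot have interleaving ends, since they do not cross. This is the required layout. ∎

*Proof of Theorem 2.* Add isolated vertices so that the common vertex set $V$ has size $2^h$, where $n\le2^h<2n$. For each $i$, fix an order $\sigma_i$ such that $(G_i,\sigma_i)$ has a 2-layout. Put
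$$t_i=\lfloor\log_2(n/b_i)\rfloor,\qquad L_i=2^{h-t_i}.$$
Then $0\le t_i\le h$, $\sum_it_i\le2h$ and $L_i\le4b_i$.

Let $j\in[k]$ be the largest index with $\sum_{i<j}t_i\le h$. Put $u=\min\bigl(t_j,\,h-\sum_{i<j}t_i\bigr)$ and $w=t_j-u$. Then
$$u+\sum_{i<j}t_i\le h,\qquad w+\sum_{i>j}t_i\le h.\tag{3}$$
The first inequality is immediate. If $j<k$ it is an equality, and the second follows from $\sum_it_i\le2h$. If $j=k$, the second follows from $w\le t_j\le h$.

Divide $\sigma_j$ into $2^{u+w}$ intervals of size $L_j$, numbered consecutively from 0. Write the number of the interval containing $v$ as $2^w\xi(v)+\eta(v)$, where $0\le\xi(v)<2^u$ and $0\le\eta(v)<2^w$.

*The horizontal order.* Start with the ordered partition of $V$ into $2^u$ equal classes according to $\xi$. For $i=1,\dots,j-1$ in turn, sort each current class by $\sigma_i$, cut it into $2^{t_i}$ equal consecutive parts, and replace it by these parts in that order. This is possible by (3). Let $\rho_x$ be any linear order that refines the final ordered partition.

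Fix $i<j$, and suppose that there were $g$ classes just before step $i$. The classes just after that step have size $L_i/g$. We can pass from $\sigma_i$ to $\rho_x$ by two applications of Lemma 11.

1. Sort all of $\sigma_i$ by the $g$ old classes. The new classes are now intervals, and they occur in the same sequence as in $\rho_x$.
2. Rearrange each of these intervals into its order in $\rho_x$, using $L_i/g$ colours.

Since $2\cdot4g\cdot4L_i/g=32L_i$, the pair $(G_i,\rho_x)$ has a $32L_i$-layout.

*The vertical order.* In the same way, starting from the partition according to $\eta$, construct an order $\rho_y$ such that $(G_i,\rho_y)$ has a $32L_i$-layout for every $i>j$.

*The placement.* Write $\rho_x(v)$ and $\rho_y(v)$ for the positions of $v$ in the two orders. For a sufficiently small $\delta>0$, put
$$p(v)=\bigl(\xi(v)+\delta\rho_x(v),\ \eta(v)+\delta^2\rho_y(v)\bigr).$$
The $x$-coordinates induce $\rho_x$, and the $y$-coordinates induce $\rho_y$. The functional $2^wx+y$ takes distinct values on these points, and the order it induces differs from $\sigma_j$ only within the intervals of size $L_j$. By Lemma 11, $G_j$ has an $8L_j$-layout for that order.

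By Lemma 10, every $G_i$ can be drawn at $p$ with fewer than $128L_i\le512\,b_i$ bends per edge. Finally, delete the added vertices. ∎

## 7. Perfect matchings

There are too few perfect matchings for Theorem 1 to apply to them with constant $\alpha$. The rank parameter in Theorem 4 handles this case.

**Corollary 12.** Let $n$ be even and large, and let $k\ge5$. With probability at least $1-2^{-kn}$, $k$ independent uniformly random perfect matchings on $[n]$ need $\Omega(n^{2-4/k})$ bends on average at every placement. For even $k$ this is best possible up to an absolute constant.

*Proof.* Repeat the proof of Theorem 1 with $r_i=n/2$ and $R=c_1^kn^{k-4}$, where $c_1=1/(256eC^2)$. The number of bad tuples is at most $4^{kn}n^{2n}C^{kn}(2^kR)^{n/2}$. There are at least $(n/2)!\ge(n/(2e))^{n/2}$ perfect matchings, so the fraction of bad tuples is at most $(8C\sqrt{ec_1})^{kn}=2^{-kn}$. The lower bound follows from the AM–GM inequality.

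The union of two matchings is planar. For even $k$, pair up the matchings and apply Theorem 2 to the $k/2$ unions, with $b_i=n^{1-4/k}$. ∎
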